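\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{\sc Remark}
\newtheorem{example}[lemma]{\sc Example}
\newtheorem{notation}[lemma]{\sc Notation}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Op}{\mathcal{P}}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Surj}{\mathrm{Surj}}
\newcommand{\Part}{\mathrm{Part}}
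\newcommand{\proj}{\mathrm{proj}}
\newcommand{\dg}{\mathrm{d}}

\title{The prop of partitions from an odd line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Emprin, Hunter, Livernet, Vespa and Zakharevich put a prop structure on a
graded category spanned by partitions. We give a short proof of their theorem.
The category retracts onto a prop of linear maps between the tensor powers of
an odd line, and it inherits the axioms of a prop through this retraction.
Neither the signs in the free prop on the suspended commutative operad nor a
formula for composing partitions is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Mac Lane's props \cite{ML65} describe operations with several inputs and
several outputs, and every operad generates one. The prop $\E$ generated by the
suspension of the commutative operad occurs in functor homology. By
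\cite{Ves18,KV23}, it consists of the extensions between tensor powers of the
abelianization functor on free groups, in characteristic zero. Antisymmetrizing
its inputs and outputs gives a category $\E_\Lambda$, which consists of the
extensions between exterior powers, composed by the Yoneda product. The space
$\E_\Lambda(m,n)$ has a basis $(\rho_\lambda)$ indexed by the partitions of $m$
into $n$ parts. The main theorem of Emprin, Hunter, Livernet, Vespa and
Zakharevich \cite[Theorem~3.10]{EHLVZ} says that $\E_\Lambda$ is a prop for
the product
\[
\rho_\lambda\odot\rho_{\lambda'}=(-1)^{(m-n)n'}P_{m+m',n+n'}\ ,
\]
where $\lambda'$ is a partition of $m'$ into $n'$ parts and $P_{m,n}$ is a
composite of morphisms of degree one.

Their proof has three stages. They first modify the generators of $\E$ by
explicit signs, and compute the two symmetric group actions, the product and the
composition, using unshuffles, transpositions and an induction
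\cite[Theorem~1.7]{EHLVZ}. From this they derive a formula for composing
partitions, whose coefficients add up to one
\cite[Theorems~2.7 and~3.4]{EHLVZ}. Finally they check the interchange law and
the naturality of the symmetry by comparing signs.

Here one observation replaces these computations. The suspended commutative
operad acts, by its very definition, on a line $L$ of odd degree. In
Section~\ref{S:line}, this action gives a functor $\pi$ from $\E$ to a prop
$\LL$ of maps $L^{\otimes m}\to L^{\otimes n}$, and $\pi$ selects a basis of
$\E$. Section~\ref{S:retract} shows that a category which retracts onto a prop,
and in which the object $0$ is isolated, is itself a prop. In
Section~\ref{S:main}, the antisymmetrizers act as the identity on the powers of
$L$, so that $\pi$ is a functor on $\E_\Lambda$, and the $P_{m,n}$ form a
section of it. This proves the theorem (Theorem~\ref{T:main}), with the sign in
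$\odot$ supplied by the Koszul rule for $L$. Section~\ref{S:formulas} is not
needed for the proof; it recovers the explicit formulas of \cite{EHLVZ}.

The statement and the elements $\nu_f$, $\rho_\lambda$ and $P_{m,n}$ are due to
\cite{EHLVZ}. The functoriality of $\pi$ on $\E_\Lambda$ is equivalent to their
observation that the coefficients add up to one. Suspension by means of an odd
line is standard, for operads \cite[Section~7.2.2]{LV12} and for props (see
\cite[Definition~4.14]{Cli24}). Lemma~\ref{L:retract} is a variant of the
familiar transport of a monoidal structure along an equivalence (see
\cite[Section~6]{Ric08}), followed by the adjunction of a strict unit (see
\cite{Hin13}). Our contribution is to obtain the theorem from these general
constructions. No result of \cite{EHLVZ} is used.

\bigskip
\noindent\textbf{Notation.}
\begin{enumerate}
\item The field $\K$ has characteristic zero. Gradings are cohomological, and
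$\dg(a)$ is the degree of $a$. Categories are enriched in graded $\K$-vector
spaces, and functors are linear and preserve degrees. We write $\diamond$ for
composition and $1_m$ for the identity of an object $m$.
\item The sign of a permutation $\sigma\in\Ss_n$ is $\epsilon(\sigma)$.
\item We write $\Surj(m,n)$ for the surjections
$\{1,\dots,m\}\to\{1,\dots,n\}$ and $\Part(m,n)$ for the partitions of $m$ into
$n$ positive parts. The sizes of the fibres of $f\in\Surj(m,n)$ form a
partition $\proj(f)\in\Part(m,n)$.
\item Numbered references to \cite{EHLVZ} follow its arXiv version.
\end{enumerate}

\section{A graded linear prop acting on an odd line}\label{S:line}

We first fix conventions and introduce the prop $\LL$. We then use $\LL$ to
choose a basis of $\E$. General references are \cite{Mar08,LV12}.

\subsection{Conventions on props}

\begin{definition}\label{D:prop}
A \emph{prop} is a strict symmetric monoidal category $\C$ whose monoid of
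objects is $(\N,+)$. It thus has bilinear products
$\otimes:\C(m,n)\times\C(m',n')\to\C(m+m',n+n')$, which add degrees, and
symmetries $s_{m,m'}\in\C(m+m',m+m')$ of degree zero. The axioms, for
homogeneous morphisms with $a\in\C(m,n)$ and $b\in\C(m',n')$, are:
\begin{enumerate}
\item[(P1)] $1_m\otimes1_{m'}=1_{m+m'}$ and
$(a\otimes b)\diamond(a'\otimes b')
=(-1)^{\dg(b)\dg(a')}(a\diamond a')\otimes(b\diamond b')$;
\item[(P2)] $(a\otimes b)\otimes c=a\otimes(b\otimes c)$;
\item[(P3)] $s_{n,n'}\diamond(a\otimes b)
=(-1)^{\dg(a)\dg(b)}(b\otimes a)\diamond s_{m,m'}$;
\item[(P4)] $s_{m',m}\diamond s_{m,m'}=1_{m+m'}$ and
$s_{l,m+m'}=(1_m\otimes s_{l,m'})\diamond(s_{l,m}\otimes1_{m'})$;
\item[(P5)] $1_0\otimes a=a=a\otimes1_0$ and $s_{0,m}=s_{m,0}=1_m$.
\end{enumerate}
The symmetries make each $\sigma\in\Ss_n$ an element of $\C(n,n)$, still
written $\sigma$.
\end{definition}

As with any symmetric monoidal category, one may write the factors in the
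opposite order. This gives the \emph{reverse} of $\C$, a prop on the same
category with product $a\boxtimes b=(-1)^{\dg(a)\dg(b)}\,b\otimes a$ and with
$s_{m',m}$ in place of $s_{m,m'}$.

\begin{example}\label{Ex:line}
A graded vector space $V$ has an endomorphism prop
$\End_V(m,n)=\Hom(V^{\otimes m},V^{\otimes n})$, where
$(a\otimes b)(v\otimes w)=(-1)^{\dg(b)\dg(v)}a(v)\otimes b(w)$. Take for $V$
the line $L=\K x$ with $\dg(x)=-1$. Then $\End_L(m,n)$ is spanned by the map
\[
u_{m,n}:x^{\otimes m}\longmapsto x^{\otimes n}\ ,
\]
of degree $m-n$. We have $u_{m,n}\diamond u_{l,m}=u_{l,n}$ and
$u_{m,n}\otimes u_{m',n'}=(-1)^{(m'-n')m}u_{m+m',n+n'}$, and a permutation
$\sigma\in\Ss_n$ acts as $\epsilon(\sigma)u_{n,n}$.

The $u_{m,n}$ with $m\geqslant n\geqslant1$ or $m=n=0$ span a subprop. We call
$\LL$ its reverse; the reversal serves only to match the sign convention of
\cite{EHLVZ}. In $\LL$ we have
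\begin{equation}\label{E:L}
u_{m,n}\boxtimes u_{m',n'}=(-1)^{(m-n)n'}u_{m+m',n+n'}\ ,\qquad
s_{m,m'}=(-1)^{mm'}1_{m+m'}\ ,
\end{equation}
since $(m-n)(m'-n')+(m-n)m'\equiv(m-n)n' \pmod 2$.
\end{example}

An operad $\Op$ with $\Op(0)=0$ freely generates a prop $\Omega\Op$. We recall
what we need of this standard construction. Write $f\in\Surj(m,n)$ as
$t\circ\alpha$, where $t$ is an order-preserving surjection and
$\alpha\in\Ss_m$ is increasing on each fibre of $f$, and put
$p_i=|f^{-1}(i)|$. Then
\[
\Omega\Op(m,n)=\bigoplus_{f\in\Surj(m,n)}\Omega\Op_f\ ,\qquad
\Omega\Op_f\cong\Op(p_1)\otimes\dots\otimes\Op(p_n)\ ,
\]
where $a_1\otimes\dots\otimes a_n$ stands for the morphism
$(a_1\otimes\dots\otimes a_n)\diamond\alpha$. Composition sends
$\Omega\Op_f\otimes\Omega\Op_g$ to $\Omega\Op_{f\circ g}$, and a permutation
$\sigma$ lies in $\Omega\Op_\sigma$. By freeness, a $\Op$-algebra structure on
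$V$ extends to a morphism of props $\Omega\Op\to\End_V$.

\subsection{A basis of the prop $\E$}

The suspension $s\Com$ is the arity-wise tensor product of $\Com$ with the
endomorphism operad of $L$ \cite[Section~7.2.2]{LV12}. As $\Com(p)=\K$ for
$p\geqslant1$ and $\Com(0)=0$, it is that endomorphism operad in positive
arities:
\[
s\Com(p)=\Hom(L^{\otimes p},L)=\K\mu_p\ ,\qquad \mu_p:=u_{p,1}\ .
\]
Put $\E=\Omega s\Com$. The tautological action of $s\Com$ on $L$ extends to a
morphism of props
\[
\pi:\E\longrightarrow\End_L\ .
\]
Its values lie in the subcategory $\LL$, since $\Surj(m,n)$ is empty unless
$m\geqslant n\geqslant1$ or $m=n=0$.

\begin{proposition}\label{P:basis}
For each $f\in\Surj(m,n)$ there is a unique $\nu_f\in\E_f$ with
$\pi(\nu_f)=u_{m,n}$. These elements form a basis of $\E(m,n)$, and
\[
\nu_f\diamond\nu_g=\nu_{f\circ g}\ ,\qquad \nu_\sigma=\epsilon(\sigma)\sigma
\]
for all composable surjections $f,g$ and all permutations $\sigma$.
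\end{proposition}

\begin{proof}
The space $\E_f$ is the line spanned by
$\mu_f=(\mu_{p_1}\otimes\dots\otimes\mu_{p_n})\diamond\alpha$. The map
$\pi(\mu_f)$ is a tensor product of isomorphisms composed with a permutation,
so it is nonzero. Hence $\pi$ maps $\E_f$ bijectively onto $\K u_{m,n}$. The
two sides of each identity lie in the same line, namely $\E_{f\circ g}$ or
$\E_\sigma$, and have the same image under $\pi$.
\end{proof}

\begin{remark}
These are the generators of \cite{EHLVZ}. Evaluating on $x^{\otimes m}$ gives
$\mu_n\circ_i\mu_k=(-1)^{(i-1)(k-1)}\mu_{n+k-1}$, which is their convention for
$s\Com$. It also gives $\nu_f=\epsilon(\alpha)(-1)^\kappa\mu_f$ with
$\kappa=\sum_j(p_j-1)(p_1+\dots+p_{j-1})$, which is their definition of $\nu_f$
\cite[Notation~1.6]{EHLVZ}. We shall not use these signs.
\end{remark}

\section{On categories that retract onto a prop}\label{S:retract}

The following lemma takes care of all the axioms at once. We say that $0$ is
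\emph{isolated} in a category $\A$ with objects $\N$ if $\A(0,0)=\K1_0$ and
$\A(m,0)=\A(0,m)=0$ for $m>0$.

\begin{lemma}\label{L:retract}
Let $(\B,\boxtimes,s)$ be a prop and let $\A$ be a category with objects $\N$
in which $0$ is isolated. Let $\pi:\A\to\B$ and $P:\B\to\A$ be functors which
are the identity on objects and satisfy $\pi P=\mathrm{id}_\B$. Then $\A$ is a
prop, with symmetries $P(s_{m,m'})$ and with the product given by
$1_0\odot a=a=a\odot1_0$ and, for morphisms between positive objects, by
\[
a\odot b=P\bigl(\pi(a)\boxtimes\pi(b)\bigr)\ .
\]
\end{lemma}

\begin{proof}
Take one of the axioms (P1)--(P4), with all objects positive. The image of $P$
is a linear subcategory containing the products $a\odot b$ and the symmetries,
so it contains both sides of the axiom. Since $\pi P=\mathrm{id}$, the functor
$\pi$ is injective on this image, and it satisfies
\[
\pi(a\odot b)=\pi(a)\boxtimes\pi(b)\ ,\qquad
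\pi\bigl(P(s_{m,m'})\bigr)=s_{m,m'}\ .
\]
So $\pi$ turns the axiom into the same axiom for $\B$, and the two sides are
equal.

Axiom (P5) holds by definition. Every morphism with source or target $0$ is a
multiple of $1_0$, so (P5) and the equality $1_m\odot1_{m'}=1_{m+m'}$ make the
remaining instances of (P1)--(P4) tautological.
\end{proof}

\section{The monoidal product on partitions}\label{S:main}

We now define $\E_\Lambda$ and apply Lemma~\ref{L:retract} with
$\A=\E_\Lambda$ and $\B=\LL$.

\subsection{The category $\E_\Lambda$ and its retraction}

By Proposition~\ref{P:basis}, the antisymmetrizing idempotent of $\E(n,n)$ is
\[
e_n=\frac1{n!}\sum_{\sigma\in\Ss_n}\epsilon(\sigma)\sigma
=\frac1{n!}\sum_{\sigma\in\Ss_n}\nu_\sigma\ .
\]

\begin{definition}
The category $\E_\Lambda$ has objects $\N$ and morphisms
$\E_\Lambda(m,n)=e_n\diamond\E(m,n)\diamond e_m$. Morphisms are composed in
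$\E$, and the identity of $m$ is $e_m$.
\end{definition}

In \cite{EHLVZ} this category is first called $\Lambda\E$. The name
$\E_\Lambda$ is given there to its copy on the sign coinvariants, the class
$[a]$ standing for $e_n\diamond a\diamond e_m$, and its composition is written
$\ast$.

\begin{lemma}\label{L:part}
For $f\in\Surj(m,n)$, the element $\rho_\lambda=e_n\diamond\nu_f\diamond e_m$
depends only on $\lambda=\proj(f)$. The $\rho_\lambda$ with
$\lambda\in\Part(m,n)$ form a basis of $\E_\Lambda(m,n)$, and $\pi$ restricts
to a functor $\E_\Lambda\to\LL$ with $\pi(\rho_\lambda)=u_{m,n}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:basis}, the element $e_n\diamond\nu_f\diamond e_m$ is the
mean of the $\nu_g$ over the orbit $\Ss_n\circ f\circ\Ss_m$. This orbit
consists of the surjections whose fibres have the same sizes as those of $f$,
up to order. The means span $\E_\Lambda(m,n)$, and they are independent because
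distinct orbits are disjoint. Finally, $\pi$ sends every mean of elements
$\nu_g$ to $u_{m,n}$. In particular it sends $e_m$ to the identity $u_{m,m}$.
\end{proof}

\subsection{The prop structure}

\begin{notation}
For $k\geqslant2$, let $q_k=\rho_{(2,1^{k-2})}\in\E_\Lambda(k,k-1)$. Set
$P_{m,m}=e_m$ for $m\geqslant0$, and
\[
P_{m,n}=q_{n+1}\diamond\dots\diamond q_m\qquad\text{for } m>n\geqslant1\ .
\]
\end{notation}

\begin{theorem}[{\cite[Theorem~3.10]{EHLVZ}}]\label{T:main}
The category $\E_\Lambda$ is a prop with unit $0$, with symmetries
$(-1)^{mm'}\rho_{(1^{m+m'})}$, and with the product given on nonempty
partitions $\lambda\in\Part(m,n)$ and $\lambda'\in\Part(m',n')$ by
\[
\rho_\lambda\odot\rho_{\lambda'}=(-1)^{\dg(\rho_\lambda)n'}P_{m+m',n+n'}\ .
\]
\end{theorem}

\begin{proof}
By construction $P_{m,n}\diamond P_{l,m}=P_{l,n}$, so
$P:u_{m,n}\mapsto P_{m,n}$ is a functor $\LL\to\E_\Lambda$. By
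Lemma~\ref{L:part} we have $\pi(q_k)=u_{k,k-1}$, so $\pi P=\mathrm{id}$. The
object $0$ is isolated in $\E_\Lambda$, and Lemma~\ref{L:retract} applies.
Applying $P$ to \eqref{E:L} gives the stated product and symmetries.
\end{proof}

\begin{remark}
The unit is left implicit in \cite{EHLVZ}. The formula for $\odot$ has to be
read for nonempty partitions, as above, with the empty partition acting as the
unit. Otherwise it would give
$\rho_{(3,1)}\odot1_0=P_{4,2}=\rho_{(2,2)}\odot1_0$, against the unit axiom.
\end{remark}

\section{Explicit formulas for the two compositions}\label{S:formulas}

For completeness we recover the formulas of
\cite[Theorem~3.4 and Lemma~3.8]{EHLVZ}, which the proof above did not need.
Let $f\in\Surj(m,n)$ and $g\in\Surj(l,m)$. Expanding the middle idempotent in
$e_n\diamond\nu_f\diamond e_m\diamond\nu_g\diamond e_l$ gives
\[
\rho_{\proj(f)}\diamond\rho_{\proj(g)}
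=\frac1{m!}\sum_{\sigma\in\Ss_m}\rho_{\proj(f\circ\sigma\circ g)}\ .
\]
This is the Yoneda product of extensions between exterior powers mentioned in
the introduction. The next proposition makes the product $\odot$ explicit. As
$q_k$ merges two of $k$ blocks chosen at random, it is also a form of the
classical law of the block sizes in Kingman's coalescent \cite{Kin82}.

\begin{proposition}
For $m\geqslant n\geqslant1$, the element $P_{m,n}$ is the mean of the
$\rho_{\proj(t)}$ over the order-preserving surjections $t\in\Surj(m,n)$.
\end{proposition}

\begin{proof}
Let $A_{m,n}\in\E(m,n)$ be the mean of the $\nu_t$, and let
$Q_{m,n}=e_n\diamond A_{m,n}\diamond e_m$. We must show that $Q_{m,n}=P_{m,n}$.

An order-preserving surjection from $l$ to $n$ is a choice of $n-1$ cuts among
$l-1$ gaps. It therefore has $\binom{l-n}{m-n}$ order-preserving factorizations
through $m$. This number is the same for all of them, so
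$A_{m,n}\diamond A_{l,m}=A_{l,n}$.

Next, for $g\in\Surj(l,m)$, the element $\nu_g\diamond e_l$ depends only on the
sequence $(|g^{-1}(1)|,\dots,|g^{-1}(m)|)$. Each sequence of $m$ positive
integers with sum $l$ comes from exactly one order-preserving surjection, and
$\Ss_m$ permutes these sequences. Hence
$e_m\diamond A_{l,m}\diamond e_l=A_{l,m}\diamond e_l$, and
\[
Q_{m,n}\diamond Q_{l,m}=e_n\diamond A_{m,n}\diamond A_{l,m}\diamond e_l
=Q_{l,n}\ .
\]
Since $\Part(m,m)$ and $\Part(k,k-1)$ have one element each, we have
$Q_{m,m}=e_m$ and $Q_{k,k-1}=q_k$. The result follows.
\end{proof}

\begin{example}
The sequences $(1,3)$, $(2,2)$ and $(3,1)$ give
$P_{4,2}=\frac13\bigl(2\rho_{(3,1)}+\rho_{(2,2)}\bigr)$. Thus
\[
\rho_{(2)}\odot\rho_{(2)}=-\tfrac13\bigl(2\rho_{(3,1)}+\rho_{(2,2)}\bigr)\ .
\]
\end{example}

\end{document}
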